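\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,parskip,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\widetilde{\mathcal G}}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Bounding the contact Hofer norm without the $h$-principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedicke and Shelukhin proved non-orderability for contact open books whose page is subcritical or has a loose skeleton, and for boundaries of subcritical Weinstein manifolds of dimension at least six. We give a short proof that uses no $h$-principle. It also shows that in all these cases the contact Hofer norm is bounded on the whole universal cover of the contactomorphism group.
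\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{2n+1},\xi)$, $n\geq 1$, be a closed cooriented contact manifold. We write $\G$ for the identity component of its contactomorphism group and $\tG$ for the universal cover of $\G$.

Eliashberg and Polterovich \cite{EP} call $M$ \textbf{orderable} if non-negative paths induce a partial order on $\tG$. They showed that this fails exactly when $\G$ contains a positive contractible loop. The first such loops were found in \cite{EKP}, on boundaries of $2$-stabilized Liouville manifolds. Hedicke and Shelukhin \cite{HS} obtained many more by bounding the contact Hofer norm of \cite{Sh} along a Reeb flow. Their work has since been applied to an overtwisted sphere \cite{He26} and related to the chord conjecture \cite{Sh26}.

We give a new proof of their Theorems 1.1 and 1.5, in the following stronger form. The terms are recalled in Section \ref{sec:back}.

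\begin{theorem}\label{thm:main}
Let $W$ be a page of an open book supporting $(M^{2n+1},\xi)$, and let $L$ be its skeleton with respect to an ideal Giroux form. Assume that either
\begin{enumerate}[label=(\roman*)]
\item $W$ is a subcritical Weinstein manifold, or
\item $n\geq2$ and $L$ is a loose isotropic complex, for instance a closed loose Legendrian.
\end{enumerate}
Then the contact Hofer norm of every contact form is bounded on $\tG$ and on $\G$, and $(M,\xi)$ is non-orderable.
\end{theorem}

\begin{theorem}\label{thm:stab}
The same conclusions hold for the ideal contact boundary of $W\times\C$, for every Weinstein manifold $W$ of finite type with $\dim W\geq4$.
\end{theorem}

\begin{remark}
In case (ii), the bound in \cite{HS} covers strict contactomorphisms when $L$ is smooth. When $L$ is singular, it covers Reeb flows that are periodic near the subcritical strata \cite[Theorem 1.16]{HS}. Neither restriction is needed here.
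\end{remark}

The same tools recover the three-dimensional example of \cite[Corollary 1.12]{HS}, although we do not bound the norm on all of $\tG$ there.

\begin{cor}\label{cor:s1s2}
The standard $S^1\times S^2$ is non-orderable.
\end{cor}

\subsection{Outline of the proofs}

Call a compact set $A\subset M$ \textbf{cobounded} if the norm is bounded on the isotopies supported away from $A$. We want to show that the empty set is cobounded. As in \cite{HS}, we begin with the fact that the skeleton is cobounded. We then erase the skeleton, one stratum at a time, by two moves.

First, a cobounded set can be replaced by the limit of its images under a bounded sequence in $\tG$. Second, it can be replaced by a subset that is invariant under all Hamiltonians vanishing on that subset. The second move erases any subcritical stratum, and any Legendrian stratum with a hole in it. In a loose chart, the first move makes such a hole: we flatten the zigzag and wind it into a long spiral.

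In \cite{HS} the loose case rests on Nakamura's theorem on isotopies of small energy \cite{Na}, and on a relative version of it. That theorem in turn uses Murphy's $h$-principle \cite{Mu}, approximation by loose Legendrians, and an energy estimate for non-Legendrian embeddings \cite{DRS}. (See \cite{dPN} for recent developments.) We use none of these results. Apart from the criterion of \cite{EP}, we rely only on textbook facts: Gray stability, the neighbourhood and isotopy extension theorems for isotropic submanifolds \cite{Ge}, and Weinstein handle decompositions \cite{CE}.

Several of the ideas are borrowed. Lemmas \ref{lem:loop} and \ref{lem:flow} and Corollary \ref{cor:skel} are in \cite{HS}, building on \cite{He24,CM}; we include short proofs. The second move is Usher's rigid locus \cite{Us1,Us2}, brought to contact geometry by Rosen and Zhang \cite{RZ}. The flattening is that of \cite[Proposition 4.4]{Mu}. The spiral is a suspension of the positive loop of Colin, Ferrand and Pushkar \cite{CFP}; see \cite{Liu,PPP} for other higher-dimensional uses of that loop. Pushing a loose Legendrian towards a non-Legendrian set is also the theme of \cite{Na,DRS}. Our contribution is to combine these ideas so that they replace the $h$-principle.

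\section{Background}\label{sec:back}

\subsection{The contact Hofer norm and orderability}

Fix a contact form $\alpha$, with Reeb flow $\phi^\alpha_t$. Isotopies start at the identity, and we use the same symbol for an isotopy and its lift to $\tG$. Put $\|F\|=\max_M|F|$. The \textbf{contact Hofer norm} of $f\in\tG$ is
\[ |f|=\inf\int_0^1\|F_t\|\,dt, \]
where $F_t$ runs over the Hamiltonians of the paths representing $f$. The norm on $\G$ is the infimum over lifts, so it suffices to work in $\tG$. Boundedness does not depend on $\alpha$.

For a contactomorphism $g$ write $g^*\alpha=\mu_g\alpha$ and $g_*F=(\mu_gF)\circ g^{-1}$. If $F_t$ and $G_t$ generate $f_t$ and $g_t$, then $f_tg_t$, $f_t^{-1}g_t$ and $gf_tg^{-1}$ are generated by
\begin{equation}\label{eq:ham}
F_t+(f_t)_*G_t,\qquad (f_t^{-1})_*(G_t-F_t),\qquad g_*F_t,
\end{equation}
respectively. Concatenating, reversing and conjugating paths gives
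\begin{equation}\label{eq:norm}
|fg|\leq|f|+|g|,\qquad |f^{-1}|=|f|,\qquad |gfg^{-1}|\leq\|\mu_g\|\,|f|.
\end{equation}

\begin{lemma}\label{lem:loop}
If $|\phi^\alpha_T|<T$ for some $T>0$, then $M$ is non-orderable.
\end{lemma}

\begin{proof}
Represent $\phi^\alpha_{-T}$ by a path $f_t$, stationary near $t=0,1$, with $\int_0^1\|F_t\|\,dt<T$. Choose a smooth function $\tau$ with $\tau(0)=0$ and $\tau(1)=T$, whose derivative is $1$-periodic and satisfies $\tau'(t)>\|F_t\|$. Then $\phi^\alpha_{\tau(t)}f_t$ is a contractible loop with Hamiltonian $\tau'(t)+F_t\circ\phi^\alpha_{-\tau(t)}>0$.
\end{proof}

For $Y\subset M$, let $\tG(Y)\subset\tG$ be the subgroup of classes of isotopies supported in a compact subset of $Y$. Thus a compact set $A$ is cobounded if and only if $\tG(M\setminus A)$ is bounded.

We recall the fragmentation lemma \cite{Ba}: for open sets $U_i$, the groups $\tG(U_i)$ generate $\tG(\bigcup U_i)$. It is enough to check this for two sets. Let $F_t$ be supported in a compact set $Y\subset U_1\cup U_2$, and let $\chi\in C_c^\infty(U_1)$ equal $1$ near $Y\setminus U_2$. Over a short time interval the flows of $F_t$ and $\chi F_t$ agree near $Y\setminus U_2$, so they differ by an isotopy supported in $U_2$. Now subdivide $[0,1]$.

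\subsection{Open books and skeletons}

Let $(K,\theta)$ be an open book supporting $\xi$, with binding $K$ and fibration $\theta\colon M\setminus K\to\R/2\pi\Z$. An \textbf{ideal Giroux form} is a contact form $\beta$ for $\xi$ on $M\setminus K$ whose Reeb field satisfies $d\theta(R_\beta)>0$, and such that
\[ \beta=d\theta+\eta/r^2 \]
on a neighbourhood $K\times D^2$ of $K$. Here $(r,\theta)$ are polar coordinates and $\eta$ is a contact form on $K$. Each page is a Liouville manifold with respect to $\beta$. Its \textbf{skeleton} consists of the points whose forward Liouville orbit is relatively compact in the page.

By an \textbf{isotropic complex} we mean a set $L$ with a filtration $\emptyset=L_0\subset\dots\subset L_m=L$ by compact sets, whose \textbf{strata} $L_j\setminus L_{j-1}$ are connected isotropic submanifolds. The skeleton of a Weinstein page is an example \cite[Chapter 11]{CE}. Its strata are the stable manifolds of the zeros of the Liouville field, listed by increasing critical value. The page is \textbf{subcritical} if they all have dimension less than $n$.

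We say that a contact flow $\psi_t$ \textbf{contracts} an open set $U$ if, for each compact $A\subset U$, the quantity $\max_A\mu_{\psi_t}$ decays exponentially as $t\to+\infty$.

\begin{lemma}\label{lem:flow}
Let $L_-$ and $L_+$ be the skeletons of the pages $\theta=0$ and $\theta=\pi$. There is a contact flow $\psi_t$ on $M$ that contracts $M\setminus L_-$, and whose reverse $\psi_{-t}$ contracts $M\setminus L_+$.
\end{lemma}

\begin{proof}
Fix a small $r_1>0$. Choose a smooth concave function $\sigma(r)$ that is a multiple of $r$ near $0$, has $\sigma'>0$ for $r<r_1$, and equals $1$ for $r\geq r_1$. Extend it by $1$ to $M$. Let $X$ be the contact vector field with $\beta(X)=h:=\sin\theta/\sigma$. Near $K$ both $r^2\beta$ and $r^2h$ are smooth, so $X$ extends to $M$. Let $\psi_t$ be its flow. We have
\begin{equation}\label{eq:X}
\iota_Xd\beta+dh=\mathcal L_X\beta=\nu\beta,\qquad \nu=dh(R_\beta)=\cos\theta\,d\theta(R_\beta)/\sigma .
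\end{equation}
Where $\sigma=1$, evaluating on $X$ gives $d\theta(X)=\sin\theta\,d\theta(R_\beta)$. On $K\times D^2$ we have $R_\beta=\partial_\theta$ and
\[ X=(h+\tfrac r2h_r)\,\partial_\theta-\tfrac r2h_\theta\,\partial_r-\tfrac{r^3}2h_r\,R_\eta . \]
Put $\Phi=\sigma\cos\theta$ and $\kappa=r\sigma'/2\sigma\in[0,\frac12]$. In both regions we get
\[ d\Phi(X)=-\kappa\cos^2\theta-(1-\kappa)\,d\theta(R_\beta)\sin^2\theta, \]
which equals $-\frac12$ near $K$. So $d\Phi(X)<0$ wherever $\Phi\neq\pm1$.

The set $\{\Phi=1\}$ is the page $\theta=0$ with its end $\{r<r_1\}$ removed. By \eqref{eq:X}, on this page $X$ is a positive multiple of the Liouville field. Hence only the points of $L_-$ stay in $\{\Phi=1\}$ forever, and along every other orbit $\Phi$ decreases to $-1$. By Dini's theorem the convergence is uniform on compact subsets of $M\setminus L_-$. Near the compact set $\{\Phi=-1\}$, the form $\beta$ is comparable to $\alpha$ and $\nu$ is less than a negative constant. So $\psi_t$ contracts $M\setminus L_-$. Replacing $\theta$ by $\theta+\pi$ reverses $X$ and gives the other claim.
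\end{proof}

\subsection{Loose Legendrians}

Let $n\geq2$. We write points of $J^1\R^n$ as $(u,v,z)$, with contact form $dz-v\,du$, and we split $u=(x,q)$ and $v=(y,p)$ in $\R\times\R^{n-1}$. Let $\gamma$ be a properly embedded Legendrian arc in the cube $\{|x|,|y|,|z|<\frac12\}$ that agrees with the $x$-axis near the boundary, and whose front is a zigzag (two cusps and no crossings). Put
\[ B=\{|x|,|y|,|z|<\tfrac12,\ |q|,|p|<\rho\},\qquad \Lambda_0=\gamma\times\{p=0\}. \]
Following Murphy \cite{Mu}, a \textbf{loose chart} for a connected Legendrian $S$ is an open set $U\subset M$ such that $(U,U\cap S)$ is contactomorphic to $(B,B\cap\Lambda_0)$ for some $\rho>1$. An isotropic complex is \textbf{loose} if each Legendrian stratum has a loose chart disjoint from the other strata. For a closed Legendrian, the strata are its components.

\section{Bounds on the contact Hofer norm}

\subsection{Skeleton-complements and Darboux boxes}

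\begin{prop}\label{prop:contract}
Suppose that a contact flow $\psi_t$ contracts an open set $U$.
\begin{enumerate}[label=(\alph*)]
\item For each compact $A\subset U$, the group $\tG(A)$ is bounded.
\item If $\psi_{-t}$ contracts an open set $V$ with $U\cup V=M$, then $\tG(U)$ is bounded.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:ham}, every $f\in\tG(U)$ satisfies $|\psi_tf\psi_t^{-1}|\to0$ as $t\to+\infty$.

(a) Let $H$ generate $\psi_t$. Take $\chi\in C_c^\infty(U)$ equal to $1$ near $A$, and let $b_t$ be the flow of $(1-\chi)H$. Since $(\psi_t)_*H=H$, the path $c_t=\psi_tb_t^{-1}$ is generated by $(\psi_t)_*(\chi H)$. This function decays exponentially, so $|c_t|\leq C$ for all $t\geq0$. Each $f\in\tG(A)$ commutes with $b_t$, whence
\[ |f|\leq2|c_t|+|c_tfc_t^{-1}|\leq 2C+|\psi_tf\psi_t^{-1}|\longrightarrow2C. \]

(b) Take $A=M\setminus V$ above. Then $b_t$ is supported in a fixed compact subset of $V$, so it is bounded by (a) for the reverse flow. Hence $\psi_t=c_tb_t$ is bounded for $t\geq 0$. For $f\in\tG(U)$, let $t\to+\infty$ in $|f|\leq2|\psi_t|+|\psi_tf\psi_t^{-1}|$.
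\end{proof}

\begin{cor}\label{cor:skel}
The skeleton of a page is cobounded. If $Y$ is a compact subset of a loose chart $B$, then $\tG(Y)$ is bounded.
\end{cor}

\begin{proof}
The first claim is (b) together with Lemma \ref{lem:flow}. For the second, enclose $Y$ in the interior of a closed box in $B$ centred at the origin. Cut off the Hamiltonian of the dilation
\begin{equation}\label{eq:dil}
(u,v,z)\mapsto(e^{-t}u,e^{-t}v,e^{-2t}z)
\end{equation}
outside this box. The resulting flow contracts the interior of the box, so (a) applies.
\end{proof}

\subsection{Two moves on cobounded sets}

\begin{lemma}\label{lem:limit}
Let $A$ be cobounded and let $(g_k)$ be a bounded sequence in $\tG$. Then the set $A_\infty$ of subsequential limits of sequences $x_k\in g_k(A)$ is cobounded.
\end{lemma}

\begin{proof}
A compact set that misses $A_\infty$ misses $g_k(A)$ for large $k$. So for each $f\in\tG(M\setminus A_\infty)$ there is a $k$ with $g_k^{-1}fg_k\in\tG(M\setminus A)$. Now use $|f|\leq2|g_k|+|g_k^{-1}fg_k|$.
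\end{proof}

Call a compact set \textbf{involutive} if it is invariant under the contact flow of every smooth function that vanishes on it.

\begin{lemma}\label{lem:rigid}
Every cobounded set $A$ contains an involutive cobounded set $\RR$. Moreover, the flow of any function vanishing on $A$ is bounded.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closure of $\tG(M\setminus A)$ for the pseudo-metric $|f^{-1}g|$. By \eqref{eq:norm}, multiplication and inversion are continuous, so $\Gamma$ is a bounded subgroup. Let $O$ be the union of all open sets $U$ with $\tG(U)\subset\Gamma$, and put $\RR=M\setminus O\subset A$. By fragmentation $\tG(O)\subset\Gamma$, so $\RR$ is cobounded. Since $\tG(gU)=g\,\tG(U)g^{-1}$, the group $\Gamma$ preserves $\RR$.

A function $F$ vanishing on $\RR$ is a uniform limit of functions $F_k\in C_c^\infty(O)$. By \eqref{eq:ham}, their flows satisfy
\[ |f_t^{-1}f_{k,t}|\leq |t|\,\max_{|s|\leq|t|}\|\mu_{f_s}\|\cdot\|F_k-F\|\longrightarrow0\qquad(k\to\infty). \]
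Thus $f_t\in\Gamma$ for all $t$, which proves both claims.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $\RR$ be involutive and $U$ open. Suppose that $\RR\cap U$ is non-empty and lies in a connected isotropic submanifold $S\subset U$. Then $S$ is Legendrian and $S\subset\RR$.
\end{lemma}

\begin{proof}
Around a point of $\RR\cap U$, choose Darboux coordinates $(u,v,z)$ in which $S$ is a linear subspace of $\{v=z=0\}$. After cutting off, the functions $v_1,\dots,v_n$ vanish on $\RR$. Near the origin they generate the translations in $u_1,\dots,u_n$. So $\RR$ contains a neighbourhood of the origin in $\{v=z=0\}$. Therefore $\dim S=n$ and $\RR\cap S$ is open in $S$. It is also closed in $S$.
\end{proof}

Applying Lemma \ref{lem:rigid}, and then Lemma \ref{lem:iso} with $U=M\setminus A'$, we obtain:

\begin{cor}\label{cor:sub}
Let $A=A'\sqcup S$ be cobounded, with $A'$ compact and $S$ a connected isotropic submanifold of dimension less than $n$. Then $A'$ is cobounded.
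\end{cor}

\subsection{Proof of Theorem \ref{thm:main} (i)}

The skeleton $L=L_m$ is cobounded by Corollary \ref{cor:skel}. By Corollary \ref{cor:sub}, so are $L_{m-1},\dots,L_0=\emptyset$. Hence $\tG$ is bounded, and Lemma \ref{lem:loop} gives non-orderability. \qed

\subsection{Proof of Theorem \ref{thm:main} (ii)}

The same induction applies once we can also erase a loose stratum.

\begin{prop}\label{prop:loose}
Let $A=A'\sqcup S$ be cobounded, with $A'$ compact and $S$ a connected Legendrian that has a loose chart $B$ disjoint from $A'$. Then $A'$ is cobounded.
\end{prop}

\begin{proof}
Put $Q=\{|x|<\frac12,\ |q|<\frac14\}\subset\R^n$. In Steps 1 and 2 we work in all of $J^1Q$ and ignore the size of $B$.

\emph{Step 1: a circle of positive slope.}
Since $n\geq2$, the set $Q$ contains a stadium-shaped circle in the $(x,q_1)$-plane whose two straight sides are parallel to the $x$-axis and cross the whole strip over which $\gamma$ is not flat. Let $N=S^1\times D^{n-1}\subset Q$ be a thin closed tubular neighbourhood of this circle, with coordinates $(\vartheta,\zeta)$. Over $N$, the Legendrian $\Lambda_0$ is the product of the zero section of $T^*D^{n-1}$ with a Legendrian circle $\ell_0\subset J^1S^1$. The front of $\ell_0$ is the zero section with two zigzags, which are mirror images of each other.

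We isotope $\ell_0$ to a circle whose front has positive slope everywhere. As $\vartheta$ increases, one of the zigzags is entered along its top branch. Redraw that one as a sawtooth: its front rises, returns downwards to the left, and rises again. All three branches then have positive slope over an open arc $I$, and the sawtooth is flat outside $I$. Choose a function $b(\vartheta)$ with $b'>0$ outside a compact subarc of $I$, so small that adding it keeps the slopes over that subarc positive. Compress the other zigzag vertically until its slopes are smaller in absolute value than $b'$. Then add $b$ to the whole front.

Continue this isotopy by rotating forever in the direction $-\partial_\vartheta$. We get a smooth family of Legendrian embeddings $\ell_s=(\vartheta_s,v_s,z_s)\colon S^1\to J^1S^1$, $s\geq0$, which is a unit speed rotation for $s\geq1$. Put $E_s=\partial_sz_s-v_s\,\partial_s\vartheta_s$. The functions $v_s$, $z_s$ and $E_s$ are uniformly bounded. For $s\geq1$ we have $E_s=v_s$, which is bounded below by a positive constant.

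\emph{Step 2: the spiral.}
Fix a non-zero function $\chi\geq0$ supported in the interior of $D^{n-1}$. For $s\geq0$, define $\Lambda_s$ by replacing the circle $\ell_0$ over each $\zeta\in D^{n-1}$ with $\ell_{s\chi(\zeta)}$. The Legendrian condition makes the momentum conjugate to $\zeta$ equal to $sE_{s\chi(\zeta)}\,d\chi$. Each slice is embedded, so $\Lambda_s$ is a Legendrian isotopy of $\Lambda_0$, stationary outside $J^1N$. Let $D'$ be a small open ball on whose closure $\chi>0$ and $d\chi\neq0$. There are constants $C,c>0$ such that on $\Lambda_s$
\begin{equation}\label{eq:est}
\begin{aligned}
&|z|\leq C,\quad |v|\leq C(1+s) &&\text{over }Q,\\
&|v|\geq cs &&\text{over }S^1\times D',\text{ for large }s.
\end{aligned}
\end{equation}

\emph{Step 3: fitting the spiral into the chart.}
Choose a smooth function $a(q)\in[0,1]$ with $a=0$ for $|q|\leq\frac14$, $a=1$ for $|q|\geq1$, and $|da|\leq2$. For $0<\delta\leq1$ put $a_\delta=\delta+(1-\delta)a$. Multiplying the front of $\Lambda_0$ by $a_\delta$ gives the embedded Legendrian
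\[ \{(x,\,a_\delta y,\,a_\delta z,\,q,\,p=z\,da_\delta):(x,y,z)\in\gamma\}. \]
It has $|p|<1<\rho$; this is where the size of the chart is used. Over $Q$ it equals $\delta\Lambda_0$, where $\delta$ acts by $(u,v,z)\mapsto(u,\delta v,\delta z)$.

Fix $0<\eps<1$ with $2C\eps\leq\frac14$. For each integer $k\geq1$, isotope $S$ in two stages. First decrease $\delta$ from $1$ to $\eps/k$. Then, over $Q$, follow $(\eps/k)\Lambda_s$ for $0\leq s\leq k$. By \eqref{eq:est}, during the second stage $|v|,|z|\leq\frac14$ over $Q$. So all the motion takes place in the interior of a closed box $B'\subset B$, centred at the origin and independent of $k$. Extend these isotopies to contact isotopies supported in $B'$, with classes $g_k\in\tG(B')$.

By Corollary \ref{cor:skel} the sequence $(g_k)$ is bounded, so the limit set $A_\infty$ of Lemma \ref{lem:limit} is cobounded. It agrees with $A$ outside $B'$. In the open set $\Omega=B\cap J^1Q$, the estimates \eqref{eq:est} show that
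\[ A_\infty\cap\Omega\subset\{z=0,\ |v|\leq\tfrac14\},\qquad\text{and}\qquad |v|\geq c\eps\ \text{ over }S^1\times D'. \]

\emph{Step 4: the hole spreads.}
Let $\RR\subset A_\infty$ be involutive and cobounded. The function $z$, cut off inside $\Omega$, vanishes on $\RR$, and $z$ generates the flow $(u,e^tv,e^tz)$. If a point of $\RR\cap\Omega$ had $v\neq0$, this flow would carry it to a point of $\RR\cap\Omega$ with $|v|=\frac13$, which is impossible. So $\RR\cap\Omega$ lies in the zero section over $Q$. It misses the part over $S^1\times D'$, and is therefore empty by Lemma \ref{lem:iso}.

Outside $A'\cup B'$, the set $\RR$ lies in $S\setminus B'$. This Legendrian is connected, because $S$ is connected and so is the collar $S\cap(B\setminus B')$, as $n\geq2$. It also meets $\Omega$, near $x=\pm\frac12$. A second use of Lemma \ref{lem:iso} gives $\RR\subset A'\cup B'$. In particular $A'\cup B'$ is cobounded.

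Finally, cut off the dilation \eqref{eq:dil} in $B$, outside $B'$. This flow is bounded by Corollary \ref{cor:skel}. It fixes $A'$ and shrinks $B'$ to a point. By Lemma \ref{lem:limit} the union of $A'$ and this point is cobounded, and Corollary \ref{cor:sub} removes the point.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Applications}

Let $(W^{2n},\lambda)$ be a Liouville manifold with skeleton $L$. Give $W\times\C$ the Liouville form $\lambda+|w|^2d\theta$, where $\theta=\arg w$. Its ideal boundary $M$ is the quotient of the complement of $L\times\{0\}$ by the Liouville flow. If a function is homogeneous of degree one under this flow, its level set at $1$ embeds in $M$ as an open subset. The level $\{|w|^2=1\}$ is $W\times S^1$, with contact form $\beta=d\theta+\lambda$. On the end of $W$ write $\lambda=s\eta$, with $\eta$ a contact form. On the level $\{s=1\}$ the same form reads $\beta=d\theta+\eta/|w|^2$. So $\theta$ defines an open book on $M$, with ideal Giroux form $\beta$ and page $(W,\lambda)$.

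\subsection{Proof of Theorem \ref{thm:stab}}

By Theorem \ref{thm:main} it suffices to arrange that $L\times\{1\}$ is a loose complex in $M$. The source \cite{HS} takes this from Casals and Murphy \cite[Proposition 2.9]{CaMu}. We check it directly.

By Gray stability we may change $W$ by a Liouville homotopy. So we may assume that $W$ is the completion of a domain obtained from a subcritical one by attaching disjoint standard $n$-handles \cite[Chapters 11, 12]{CE}. Near its cocore each handle has the form $\{|q|,|p|\leq\eps\}\subset T^*\R^n$, with $\lambda=p\,dq+d(q\cdot p)$ and with $\{|p|=\eps\}$ in the boundary of the domain.

Replace $q\cdot p$ by $\chi(|q|)\,q\cdot p$, where $\chi$ is non-decreasing, equal to $0$ near $0$ and equal to $1$ near $\eps$. The new Liouville field satisfies
\[ \dot q=-\chi q,\qquad p\cdot\dot p=(1+\chi)|p|^2+\chi'\,(q\cdot p)^2/|q|\geq|p|^2 . \]
Hence linear interpolation is a homotopy of Liouville domains, and it does not change the set $L$. Near the cocore we now have $\lambda=p\,dq$. So for each $n$-dimensional stratum $S$, the completion contains a copy of $(T^*\R^n,p\,dq)$ that meets $L$ exactly in its zero section, an open disc in $S$.

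Write $q=(q_1,q')$ and $p=(p_1,p')$. Consider the level $\{p_1+|w|^2=1\}$ in $T^*\R^n\times\C$, and put
\[ x+\tfrac i2y=e^{-iq_1}w,\qquad z=q_1+\tfrac12xy . \]
In these coordinates the level is all of $\R^3\times T^*\R^{n-1}$, with contact form $dz-y\,dx+p'dq'$. It meets the skeleton in $\{p=0,\ w=1\}$. This is the product of the zero section with the helix
\[ (x,y,z)=(\cos t,\,-2\sin t,\,t-\sin t\cos t). \]
As $z$ is increasing, the front of the helix has no crossings, and any two consecutive cusps form a zigzag. By an isotopy of such fronts, shrink one zigzag to a small copy of the model, inside a rectangle that the rest of the front avoids. After a translation and a dilation, we get a contactomorphism of $\R^3$ taking the helix to a curve that meets the unit cube in an arc $\gamma$ as in Section \ref{sec:back}. Multiplying $p'$ by the conformal factor extends this contactomorphism to $\R^3\times T^*\R^{n-1}$. The second factor is unbounded, so we obtain a loose chart for $S$ with $\rho$ as large as we like. \qed

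\subsection{Proof of Corollary \ref{cor:s1s2}}

Take $W=T^*(\R/2\pi\Z)$ and $M=\{p^2+|w|^4=1\}$, with $\alpha=p\,dq+|w|^2d\theta$. The skeleton $L=\{p=0,\ w=1\}$ is cobounded. The map $(q,p,w)\mapsto(q,p+|w|^2,e^{-iq}w)$ preserves the Liouville form, so it induces a contactomorphism $g$ of $M$. By \eqref{eq:norm}, the set $g^{-1}(L)$ is cobounded too.

The function $F=p+|w|^2$ vanishes on $g^{-1}(L)$, and $1-F$ vanishes on $L$. Both have bounded flows by Lemma \ref{lem:rigid}. The function $F$ generates the flow of $\partial_q+\partial_\theta$, which preserves $\alpha$ and $F$. By \eqref{eq:ham}, the product of the two flows is therefore the Reeb flow, and Lemma \ref{lem:loop} applies. \qed

\end{document}
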